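\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb,proof}

\newcommand{\K}{\mathsf{K}}
\newcommand{\Kt}{\mathsf{Kt}}
\newcommand{\wbx}{\Box}
\newcommand{\wdi}{\Diamond}
\newcommand{\bbx}{\blacksquare}
\newcommand{\fwd}{\nearrow}
\newcommand{\rw}{\rightsquigarrow}
\newcommand{\PS}{\textsc{PSpace}}
\newcommand{\EXP}{\textsc{ExpTime}}
\newcommand{\TOW}{\textsc{Tower}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\Force}{\mathsf{Force}}
\newcommand{\ring}{\mathsf{ring}}
\newcommand{\blank}{\flat}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}

\title{Proof-search and exact complexity for modal logics of density
  via linear nested sequents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Modal logics of density via linear nested sequents}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  We determine the complexity of every quasi-dense modal logic, i.e., of
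  every extension of $\K$ by finitely many axioms $\wdi^k p\to\wdi^n p$
  with $0<k<n$. A search over types, presented as a linear nested sequent calculus,
  shows that density, and any single axiom with $k=1$, gives a
  \PS-complete logic, even with converse. The other logics axiomatisable
  with $k=1$ are \EXP-complete. All remaining ones, starting with
  $\wdi\wdi p\to\wdi\wdi\wdi p$, are \TOW-complete. In particular, the
  elementary upper bounds claimed for this family do not hold.
\end{abstract}

\section{Introduction}

There are two standard routes to a decision procedure for a modal logic.
Filtration builds a whole finite model at once, and so needs exponential
resources. Backward proof-search visits one branch of a model at a time,
and often runs in polynomial space~\cite{Ladner}. The second route
depends on forgetting a world once it has been treated. This is
problematic for the \emph{quasi-dense} logics, which extend $\K$ by
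finitely many axioms $\wdi^k p\to\wdi^n p$ with $0<k<n$. Such an axiom
asks that the ends of every path of length $k$ be joined by a path of
length $n$, so old worlds keep acquiring new predecessors.

Decidability for $k=1$ goes back to Gabbay~\cite{Gabbay}. Lyon and
Ostropolski-Nalewaja~\cite{LO} named the family and stated an
\textsc{ExpSpace} bound for all of it. Gasquet~\cite{Gasquet1} reported a
flaw in their argument and proposed a \textsc{NExpTime} bound instead. For
the density axiom $\wdi p\to\wdi\wdi p$, Balbiani and Gasquet~\cite{BG}
obtained an \EXP{} bound, along with a \PS{} bound for a bimodal variant.
For $\wdi p\to\wdi^n p$, polynomial space is known to suffice once the
modal depth is fixed~\cite{Gasquet2}. To our knowledge, the best lower
bound is Ladner's \PS-hardness, and the exact complexity has remained open
even for density.

New predecessors are also the central difficulty in tense logic. There,
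Gor\'e and Lellmann~\cite{GL} showed that a list of sequents, called a
\emph{linear nested sequent}, suffices for proof-search if a
\emph{restart} rule may delete its last component and resume work at the
previous one. We ask a related question: For which quasi-density axioms can
worlds be deleted during the search, and how hard are the logics for which they
cannot?

We answer both questions (Thm.~\ref{thm:main}). The three possible
outcomes are illustrated by the following logics:
\begin{center}
\begin{tabular}{l@{\qquad}l}
  $\K+(\wdi p\to\wdi^2p)$ & \PS-complete\\
  $\K+(\wdi p\to\wdi^3p)+(\wdi p\to\wdi^4p)$ & \EXP-complete\\
  $\K+(\wdi^2 p\to\wdi^3p)$ & \TOW-complete
\end{tabular}
\end{center}
The upper bounds in the first two lines come from a search over types, presented as a calculus with
restarts, and also hold for the tense versions of the logics. The third
line shows that no such method extends further. It also shows that an
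axiom with one variable and three nested diamonds can make $\K$
non-elementary.

We first give the calculus, and use it for counter-model construction and
proof-search. We then prove the lower bounds, and finally combine the
results into the classification.

\section{Preliminaries}

\emph{Formulae} are built from variables using $\bot$, $\to$, $\wbx$ and
$\bbx$, with the usual abbreviations. In a Kripke model
$\langle W,R,V\rangle$, the box $\wbx$ ranges over $R$-successors and
$\bbx$ over $R$-predecessors. An \emph{$n$-path} is a sequence
$w_0Rw_1R\cdots Rw_n$, where repetitions are allowed.

Throughout, $S$ is a fixed non-empty finite set of pairs $(k,n)$ with
$0<k<n$. An \emph{$S$-frame} satisfies $R^k\subseteq R^n$ for all
$(k,n)\in S$. The logic $\Kt_S$ consists of the formulae valid on all
$S$-frames, and $\K_S$ is its $\bbx$-free part. By Sahlqvist's
theorem~\cite{BRV}, $\K_S$ is the extension of $\K$ by the axioms
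$\wdi^kp\to\wdi^np$ for $(k,n)\in S$. Satisfiability always refers to
$S$-frames.

Let $\rw$ be the least reflexive and transitive relation on the positive
integers with $k+j\rw n+j$ for all $(k,n)\in S$ and $j\geq0$. If $a\rw b$,
then $a\leq b$, and $a+j\rw b+j$ for all $j\geq 0$, and
$R^a\subseteq R^b$ holds in all $S$-frames. Hence
\[
  E=\{e\geq 0 : 1\rw 1+e\}
\]
is closed under addition. A \emph{generator} of $E$ is a non-zero element
which is not a sum of two non-zero elements. As in any submonoid of
$\mathbb N$, the generators are finite in number and generate $E$.

\begin{definition}
  The set $S$ is \emph{local} if $n-k\in E$ for all $(k,n)\in S$.
\end{definition}

For local $S$ we put $N=\{1+e: e\text{ is a generator of }E\}$. In this
case $a\rw b$ implies $b-a\in E$, and the $S$-frames are exactly the
frames with $R\subseteq R^n$ for all $n\in N$.

Let $\tow(0)=1$ and $\tow(j+1)=2^{\tow(j)}$. The class \TOW{} contains the
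problems decidable in time $\tow(p(|x|))$ for some elementary function
$p$. Hardness for \TOW{} is with respect to elementary reductions, and no
\TOW-hard problem is elementary~\cite{Schmitz}.

\section{A Linear Nested Sequent Calculus for Density}

In this section and the next, $S$ is local. Fix a formula $\varphi$ of
modal depth $d$. Let $\Sigma$ be its set of subformulae, and $\Sigma_j$
the set of those of modal depth at most~$j$.

\begin{definition}
  A \emph{component of degree $j$}, where $0\leq j\leq d$, is a sequent
  $\Gamma\Rightarrow\Delta$ tagged with $j$, such that $\Gamma$ and
  $\Delta$ partition $\Sigma_j$, and $\bot\notin\Gamma$, and for
  $A\to B\in\Sigma_j$ we have $A\to B\in\Gamma$ iff $A\in\Delta$ or
  $B\in\Gamma$. A \emph{linear nested sequent} is a list
  $X_1\fwd\cdots\fwd X_l$ of components in which adjacent degrees differ
  by at most one. It is an \emph{edge} if $l=2$, and \emph{short} if
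  $l\leq2$.
\end{definition}

We write $X^+$ for the antecedent and $X^-$ for the succedent of $X$. An
edge $X\fwd Y$ is \emph{compatible} if $\wbx A\in X^+$ implies $A\in Y^+$,
and $\bbx A\in Y^+$ implies $A\in X^+$. The rules are given in
Fig.~\ref{fig:rules}, and derivations are finite trees as usual.

\begin{figure}[t]
  \hrule\smallskip
  \[
    \infer[(id)\text{ if not compatible}]{X\fwd Y}{}
    \qquad
    \infer[(restart)\text{ if $T$ is short}]
          {\mathcal H\fwd T\fwd\mathcal H'}{T}
  \]
  \[
    \infer[(\wbx)\text{ if }\wbx A\in X^-]{X}{\{X\fwd Y : A\in Y^-\}}
    \qquad
    \infer[(\bbx)\text{ if }\bbx A\in X^-]{X}{\{Y\fwd X : A\in Y^-\}}
  \]
  \[
    \infer[(den_n)\text{ if $n\in N$ and }\deg X,\deg Y>0]{X\fwd Y}
    {\{X\fwd Z_1\fwd\cdots\fwd Z_{n-1}\fwd Y\}}
  \]
  \hrule
  \caption{The calculus. The contexts $\mathcal H,\mathcal H'$ may be
    empty. In the box rules, $Y$ ranges over components of degree
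    $\deg X-1$. In $(den_n)$, the $Z_i$ range over all components of
    degree $\max(\deg X,\deg Y)-1$.}
  \label{fig:rules}
\end{figure}

The calculus takes its list format and the name ``restart''
from~\cite{GL}, but differs from the calculus there in two ways. Each component
decides all subformulae up to its degree, which amounts to building in
analytic cuts. As a result a restart need not carry a formula back, and it
may delete components at either end of the list.

\begin{example}
  Let $N=\{2\}$ and $\varphi=\wbx\wbx p\to\wbx p$, and let $X$ have degree
  $2$ with $\varphi\in X^-$. Rule $(\wbx)$ leads to edges $X\fwd Y$ with
  $p\in Y^-$, and $(den_2)$ leads on to $X\fwd Z\fwd Y$. If
  $\wbx p\in Z^+$, we restart with $Z\fwd Y$. Otherwise we delete $Y$ and
  restart with $X\fwd Z$. In both cases $(id)$ applies.
\end{example}

The \emph{$j$-type} of a world is the component of degree $j$ whose
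antecedent consists of the formulae of $\Sigma_j$ true there. A sequent
$X_1\fwd\cdots\fwd X_l$ is \emph{falsifiable} if some model on an
$S$-frame has a path $w_1R\cdots Rw_l$ in which each $X_i$ is a type
of~$w_i$.

\begin{theorem}[Soundness]\label{thm:sound}
  No derivable sequent is falsifiable.
\end{theorem}

\begin{proof}
  We check that a falsifiable conclusion has a falsifiable premiss. A
  falsifiable edge is compatible, because $\wbx A\in X^+$ implies
  $A\in\Sigma_{\deg Y}$, and dually. So $(id)$ has no falsifiable
  conclusion. For $(restart)$, take a subpath. For the box rules, take the
  type of a neighbour refuting $A$. For $(den_n)$, take the types along a
  path given by $R\subseteq R^n$.\qed
\end{proof}

\section{Completeness via saturation and proof-search}

We first isolate what a failed search leaves behind.

\begin{definition}
  A set $\G$ of short sequents is \emph{saturated} if:
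  \begin{enumerate}
  \item every edge in $\G$ is compatible;
  \item for every instance of a box rule with conclusion $X\in\G$, the set
    $\G$ contains one of the premisses and its new component $Y$;
  \item for every instance of $(den_n)$ with conclusion in $\G$, there is a
    premiss such that $\G$ contains its $n$ edges and its new components
    $Z_1,\dots,Z_{n-1}$.
  \end{enumerate}
\end{definition}

A union of saturated sets is saturated, so there is a largest one, $\G^*$.

\begin{lemma}\label{lem:model}
  Every component in a saturated set $\G$ is falsifiable.
\end{lemma}

\begin{proof}
  Take the components in $\G$ as worlds, with $p$ true at $X$ iff
  $p\in X^+$. Let $XRY$ hold if $X\fwd Y\in\G$, or if $X=Y$ has degree
  $0$. If $XRY$ and both degrees are positive, then clause~3 gives an
  $n$-path from $X$ to $Y$ for each $n\in N$. Otherwise one end is
  reflexive, and we obtain the path by looping. So we have an $S$-frame.

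  By induction on $A$, for every $X$ with $A\in\Sigma_{\deg X}$ we have
  that $A$ is true at $X$ iff $A\in X^+$. The Boolean cases hold by the
  definition of components. If $A=\wbx B$, then $\deg X>0$, and every
  successor of $X$ has degree at least $\deg X-1$. So the induction
  hypothesis applies to $B$ there, and clauses~1 and~2 give the two
  directions. The case $A=\bbx B$ is symmetric.\qed
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
  A component is underivable iff it is in $\G^*$ iff it is falsifiable.
\end{theorem}

\begin{proof}
  An underivable conclusion has an underivable premiss, and by $(restart)$
  all components and edges of that premiss are underivable. Hence the
  underivable short sequents form a saturated set. The remaining
  implications are Lem.~\ref{lem:model} and Thm.~\ref{thm:sound}.\qed
\end{proof}

Thus $\varphi$ is satisfiable iff $\G^*$ contains a component $X$ of degree
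$d$ with $\varphi\in X^+$. There are exponentially many short sequents, and
we can compute $\G^*$ by repeatedly discarding those which violate a
clause, as in Pratt's elimination method~\cite{Pratt}.

\begin{corollary}\label{cor:exp}
  For local $S$, the logic $\Kt_S$ is in \EXP.\qed
\end{corollary}

\subsection{Restarting in polynomial space}

Suppose now that $N=\{n\}$. Give a component $X$ the \emph{weight}
$2\deg X$, and an edge $X\fwd Y$ the weight $\deg X+\deg Y$. The
\emph{items} of a premiss are the short sequents demanded of it by
clause~2 or~3.

\begin{lemma}\label{lem:weight}
  All items of a premiss of a box rule are lighter than the conclusion. The
  same holds for $(den_n)$, except for at most one edge, which has the same
  degrees as the conclusion.
\end{lemma}

\begin{proof}
  A box rule with conclusion of weight $2r$ has items of weights $2r-1$ and
  $2r-2$. For $(den_n)$, let $r=\max(\deg X,\deg Y)$. An item has weight
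  $2r-1$ if it is an edge with an end of degree $r$, and weight $2r-2$
  otherwise. If $\deg X=\deg Y=r$, the conclusion has weight $2r$. If not,
  it has weight $2r-1$, and exactly one item has an end of degree $r$.\qed
\end{proof}

This suggests the following non-deterministic test for membership
in~$\G^*$.
\begin{description}
\item[\em Components:] For each applicable instance of a box rule, guess a
  premiss and test its two items recursively.
\item[\em Edges:] Reject if the edge is not compatible, and otherwise
  accept if one end has degree $0$. In the remaining case, guess a premiss
  of $(den_n)$ and test its lighter items recursively. If no item is left,
  accept.
\item[\em Restart:] If an edge of the same weight is left, erase the rest
  of the premiss and repeat the previous step with that edge, within the
  same call. Accept after $4^{|\Sigma|}$ such restarts.
\end{description}
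A call rejects as soon as one of its recursive calls does. Cutting off an
infinite chain of intermediate worlds by a counter is also the device used
for the bimodal logic in~\cite{BG}.

\begin{theorem}\label{thm:pspace}
  If $S$ is local and $E$ has one generator, then $\Kt_S$ is in \PS.
\end{theorem}

\begin{proof}
  A member of $\G^*$ is accepted by always guessing a premiss whose items
  are in $\G^*$. For the converse we use induction on the weight, so that
  all recursively accepted items are in $\G^*$. If a component is accepted,
  then adding it to $\G^*$ preserves saturation, so it is in $\G^*$.

  If an edge $T_0$ is accepted, let $T_0,T_1,\dots$ be the edges visited in
  the call. If the call stops before the counter runs out, adding all $T_i$
  to $\G^*$ preserves saturation. Otherwise $T_a=T_b$ for some $a<b$, since
  there are at most $4^{|\Sigma|}$ edges with given degrees. Then adding
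  $T_0,\dots,T_{b-1}$ preserves saturation. In either case $T_0\in\G^*$.

  By Lem.~\ref{lem:weight} the recursion has depth at most $2d+1$. Each
  call stores one list of at most $n+1$ components and a counter. So the
  test runs in non-deterministic space $O(|\varphi|^2)$, and Savitch's
  theorem~\cite{Savitch} applies.\qed
\end{proof}

\section{Lower bounds via re-created branches}

The search above can fail to be economical in two ways. With two
generators, two edges of the same weight are left, and the restarts branch.
With an axiom for $k\geq2$, the successors of a world $Y$ can no longer be
forgotten. A new predecessor $Z$ of $Y$ starts new $k$-paths leading below
$Y$, and each of them demands a new path from $Z$. So $Z$ has to re-create
the tree below $Y$. We now turn both effects into lower bounds, using only
$\bbx$-free formulae.

\subsection{Prescribing the new paths}

Some variables will be called \emph{kinds}. A path $w_0R\cdots Rw_r$
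\emph{spells} a word $\pi=\pi_1\cdots\pi_r$ of kinds if $\pi_i$ is true at
$w_i$ for $1\leq i\leq r$. Put
\begin{align*}
  [\pi]A&=\wbx(\pi_1\to\wbx(\pi_2\to\cdots\wbx(\pi_r\to A)\cdots)),
  \qquad \langle\pi\rangle A=\neg[\pi]\neg A,\\
  \Force(\alpha,\pi)&=\alpha\to\textstyle\bigwedge_{0<i<r}
  \wbx^i(\wdi^{r-i}\pi_r\to\pi_i).
\end{align*}
The last formula says that if $\alpha$ holds here, then every $r$-path
from here to a world of kind $\pi_r$ spells $\pi$. To satisfy such
formulae, we must close a frame under the axioms without creating unwanted
paths.

\begin{definition}
  A pair $(k,n)$ is \emph{primitive} if $k<n$ and $k\rw n$, and there is no
  $h$ with $2\leq h<n$ such that $k\rw h$ and $h-1\rw n-1$.
\end{definition}

\begin{lemma}[Completion]\label{lem:completion}
  Let $F$ be a countable frame with a set of \emph{protected} triples
  $(u,v,n)$, where $u,v$ are worlds. Suppose that each of them has a
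  primitive pair $(k,n)$ such that:
  \begin{quote}
    if $F$ has an $h$-path from $u$ to $v$ with $0<h<n$, then $k\rw h$ and
    $F$ has an $n$-path from $u$ to $v$.
  \end{quote}
  Then $F$ extends to an $S$-frame with no new edges between old worlds, in
  which, for each protected $(u,v,n)$, every $n$-path from $u$ to $v$ lies
  in $F$.
\end{lemma}

\begin{proof}
  We use the familiar chase construction. Let $F_0=F$. To obtain $F_{t+1}$,
  choose $(k',n')\in S$ and worlds $x,y$ of $F_t$ joined by a $k'$-path but
  by no $n'$-path, if there are any. Add an $n'$-path $P$ from $x$ to $y$
  whose inner worlds are fresh. With a fair order of choices, the union of
  the $F_t$ is an $S$-frame. As $n'\geq2$, no edge joins two old worlds
  unless it did so in $F$.

  A path of $F_{t+1}$ between worlds of $F_t$ which enters $P$ runs through
  all of it, and each such passage can be replaced by the $k'$-path. By
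  induction on $t$ we get:
  \begin{quote}
    $(*)$ if $F_t$ has an $h$-path between two worlds of $F$, with $h>0$,
    then $F$ has an $h_0$-path between them for some $h_0\rw h$.
  \end{quote}
  Now suppose that $(u,v,n)$ is protected, and that an $n$-path $Q$ from
  $u$ to $v$ in $F_{t+1}$ passes through $P$. Replacing one passage gives a
  path of length $h=n-n'+k'<n$. By $(*)$ and the hypothesis, $k\rw h$ and
  $F$ has an $n$-path from $u$ to $v$. Hence $Q\neq P$, for otherwise $P$
  would not have been added. So $n>n'$, and therefore $h-1\geq k'$. But
  then $h\geq2$ and $h-1\rw n-1$, contradicting primitivity.\qed
\end{proof}

We always make all variables false at the new worlds. A path from an old
world which spells a word then lies in $F$. So the completion does not
affect $[\pi]A$ or $\langle\pi\rangle A$ at old worlds, for propositional
$A$.

\subsection{Two generators}

\begin{theorem}\label{thm:exphard}
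  If $S$ is local and $E$ has at least two generators, then $\K_S$ is
  \EXP-hard.
\end{theorem}

\begin{proof}
  Given propositional formulae $I(\vec x)$, $T_1(\vec z,\vec x)$ and
  $T_2(\vec z,\vec x)$, it is \EXP-hard to decide whether there are
  assignments $c_w$, for $w\in\{1,2\}^*$, with $I(c_\epsilon)$ and
  $T_i(c_w,c_{wi})$ for all $w$ and $i$. Indeed, take a halting alternating
  machine with binary branching and polynomial space~\cite{CKS}. Let $T_i$
  select the $i$-th successor of a universal configuration, and any
  successor of an existential one. Let accepting configurations repeat, and
  give rejecting ones no successor.

  Let $e_1\neq e_2$ be generators. Both are at least $2$, since otherwise
  $E=\mathbb N$. The pair $(1,1+e_i)$ is primitive, since an $h$ as in the
  definition would split $e_i$ into the non-zero elements $h-1$ and
  $1+e_i-h$ of $E$. Take kinds $\rho,\kappa,\sigma_1,\sigma_2$, put
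  $\pi^i=\sigma_i^{e_i-1}\kappa$, and let $\Psi$ be the conjunction of
  $\rho\land\wdi(\kappa\land I)$ and, for $i=1,2$, of
  $\Force(\rho,\kappa\pi^i)$ and
  \[
    \wbx\Bigl(\kappa\to(\langle\pi^i\rangle\top\to T_i)\land
    \textstyle\bigwedge_j\bigl((z_j\to[\pi^i]x_j)\land
    (\neg z_j\to[\pi^i]\neg x_j)\bigr)\Bigr).
  \]

  Suppose $\Psi$ holds at $u$ in an $S$-frame, and let $v$ be a successor
  of $u$ of kind $\kappa$. There is a $(1+e_i)$-path from $u$ to $v$, and
  it spells $\kappa\pi^i$. The world $v'$ following $u$ on it is again a
  successor of kind $\kappa$. The values of $\vec z$ at $v'$ are those of
  $\vec x$ at $v$, and $T_i$ holds at $v'$. Starting from a successor
  satisfying $\kappa\land I$, we obtain the $c_w$.

  Conversely, given the $c_w$, let $F$ have a root of kind $\rho$ with an
  edge to each word $w$. Words have kind $\kappa$. Add an $e_i$-path from
  $wi$ to $w$ with fresh inner worlds of kind $\sigma_i$. Give $\vec x$ the
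  values $c_w$ at $w$, and give $\vec z$ the values $c_w$ at $wi$. Every
  path from the root to a word has length $1$ plus a sum of $e_1$'s and
  $e_2$'s. For each word there is such a path of length $1+e_i$, and all
  paths of that length spell $\kappa\pi^i$, as $e_i$ is a generator. So
  Lem.~\ref{lem:completion} applies to the triples
  $(\text{root},w,1+e_i)$, and $\Psi$ holds at the root of the
  completion.\qed
\end{proof}

\subsection{Axioms on longer paths}

Suppose now that $S$ is not local. Let $n$ be least such that $k\rw n$ and
$n-k\notin E$ for some $k$, and fix such a $k$. Then $2\leq k<n$. Moreover
$(k,n)$ is primitive: for an $h$ as in the definition, the minimality of
$n$ would put both $h-k$ and $n-h$ into $E$, and hence also $n-k$. Put
\[
  e=n-k,\qquad m=e+1,\qquad \lambda_\ell=e\,m^{\ell+1}\quad(\ell\geq0).
\]

We will simulate a tree of finite automata which evolves in time and may
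grow. Trees of this sort are known from products with expanding
domains~\cite{GKWZ}. Nested counters go back to Stockmeyer~\cite{Stockmeyer},
and were used for products of modal logics in~\cite{GJL} and for channel
machines with insertions in~\cite{BMOSW}. Since a model may contain
additional nodes, our automata only ever impose universal conditions on
their existing children.

\begin{definition}
  A \emph{delay machine} has a finite set $Q$ of states, an alphabet
  $\Omega$ with a blank $\blank$, and a map
  $\delta\colon Q\times\Omega\to Q\times\Omega$. It has an initial state
  $q_0$, which is never re-entered, and a state $\ring$. Its \emph{run with
  delay $\tau\geq1$} is given by $(q_{t+1},o_t)=\delta(q_t,a_t)$, where the
  input is $a_t=\blank$ for $t<\tau$ and $a_{t+\tau}=o_t$ for $t\geq0$.
\end{definition}

A \emph{timer} is a delay machine which moves from $\ring$ to a sink state
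that it never leaves. Its remaining states are called \emph{waiting}.

\begin{lemma}\label{lem:machines}
  There is a timer which, with any delay $\tau\geq2$, rings at a time
  $\geq2^\tau$. For each deterministic Turing machine and input $x$, one can
  compute in polynomial time a delay machine with the following property:
  if $\tau-3$ exceeds both $|x|$ and the running time on $x$, then it rings
  with delay $\tau$ iff $x$ is accepted.
\end{lemma}

\begin{proof}
  The timer writes $\#$, and then writes $0$ as long as it reads $\blank$.
  In each later round it copies $\#$ and adds one to the $(\tau-1)$-digit
  binary number that follows, least significant digit first. It rings when
  $\#$ arrives while the carry is still pending. This takes more than
  $\tau2^{\tau-1}\geq2^\tau$ steps.

  Write the computation of the Turing machine as a stream $c_0c_1\cdots$ of
  configurations of length $\tau+1$, each starting with $\#$, where halting
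  configurations repeat. For $t>\tau$, the symbol $c_t$ is a fixed function
  of $c_{t-\tau-2},c_{t-\tau-1},c_{t-\tau}$, with $c_{-1}=\blank$. The delay
  machine writes $c_0\cdots c_\tau$ from its finite control, recognising
  time $\tau$ by the return of $\#$. It then computes each $c_t$ from its
  last three inputs, and rings upon writing the accepting state.\qed
\end{proof}

Fix a Turing machine, an input $x$, and $d\geq1$ such that $\tow(d)-3$
exceeds $|x|$ and the running time on $x$. We use machines
$\A_0,\dots,\A_d$ over a common alphabet. The machine $\A_d$ is a timer
which ignores its input and rings at time $\tau_d=2$. For $0<\ell<d$, the
machine $\A_\ell$ is the timer of Lem.~\ref{lem:machines}, and $\tau_\ell$
is the time at which it rings with delay $\tau_{\ell+1}$. Finally, $\A_0$
is the simulating machine. ``The run of $\A_\ell$'' is its run with delay
$\tau_{\ell+1}$, where $\tau_{d+1}=1$. Since $\tau_1\geq\tow(d)$, the run
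of $\A_0$ rings iff $x$ is accepted.

The idea is that at every step a copy of $\A_\ell$ starts a new copy of
$\A_{\ell+1}$ and hands it the current output. The child hands the symbol
back when it rings, which implements the delay. Accordingly, a
\emph{label of level $\ell$} is a tuple $s=(q,a,c,f)$ consisting of a state
$q$ of $\A_\ell$, an \emph{input} $a\in\Omega$, a \emph{cargo}
$c\in\Omega$, and a flag $f\in\{0,1\}$ marking first children. Let
$\delta(q,a)=(\hat q,o)$ in $\A_\ell$, and let $s'=(q',a',c',f')$.
\begin{itemize}
\item For $s'$ of level $\ell$: $s$ \emph{precedes} $s'$ if $q'=\hat q$,
  $c'=c$ and $f'=f$.
\item For $s'$ of level $\ell+1$: $s$ \emph{starts} $s'$ if $q'$ is
  initial, $c'=o$, and $f'=1$ iff $q$ is initial.
\item For $s'$ of level $\ell+1$: $s'$ \emph{agrees with} $s$ if $a=c'$
  whenever $q'=\ring$, and $a=\blank$ whenever $f'=1$ and $q'$ is waiting.
\end{itemize}

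Each label of each level is a variable. The kinds are $\rho$, $\sigma$ and
$\kappa_{\ell,i}$ for $\ell\leq d$, where $i$ is read modulo
$\lambda_\ell$. For integers $i\geq j$, write $\kappa_\ell(i{\downarrow}j)$
for the word $\kappa_{\ell,i}\kappa_{\ell,i-1}\cdots\kappa_{\ell,j}$. Let
$\Theta$ be the conjunction of the following formulae, where $s$ ranges
over the labels of level $\ell$:
\begin{align}
  &\Force(\rho,\ \sigma^{k-1}\kappa_0(i+e\,{\downarrow}\,i))
    && e\text{ divides }i \label{f1}\\
  &\Force(\kappa_{\ell,i},\
    \sigma^{k-2}\kappa_{\ell+1}(mi\,{\downarrow}\,mi-m))
    && \ell<d \label{f2}\\
  &\kappa_{\ell,0}\to\text{``exactly one label of level $\ell$ holds''}
    && \ell\leq d \label{l0}\\
  &\kappa_{\ell,0}\land s\to[\kappa_\ell(\lambda_\ell-1\,{\downarrow}\,0)]
    \textstyle\bigvee\{s':s'\text{ precedes }s\}
    && \ell\leq d \label{l1}\\
  &\kappa_{\ell,0}\land s\to\langle\sigma^{k-2}\kappa_{\ell+1,0}\rangle
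    \textstyle\bigvee\{s':s\text{ starts }s'\}
    && \ell<d \label{l2}\\
  &\kappa_{\ell,0}\land s\to[\sigma^{k-2}\kappa_{\ell+1,0}]
    \textstyle\bigvee\{s':s'\text{ agrees with }s\}
    && \ell<d \label{l3}\\
  &\neg s && \ell=0,\ s\text{ has state }\ring. \label{l4}
\end{align}
The words in \eqref{f1} and \eqref{f2} have length $n$. Note from
\eqref{l1} that edges point from later to earlier moments. With
$\mathit{Init}$ the disjunction of the labels of level $0$ whose state is
initial, put
\[
  \Phi=\rho\land\langle\sigma^{k-1}\kappa_{0,0}\rangle\mathit{Init}
  \land\textstyle\bigwedge_{j\leq n(d+1)}\wbx^j\Theta .
\]

\begin{lemma}\label{lem:threads}
  If $\Phi$ is satisfiable, then the run of $\A_0$ never rings.
\end{lemma}

\begin{proof}
  Let $\Phi$ hold at $w$ in an $S$-frame, so that $R^k\subseteq R^n$. A
  \emph{thread of level $\ell$} is an infinite sequence $y_0,y_1,\dots$ of
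  worlds, each reachable from $w$ in at most $n(\ell+1)$ steps, such that
  $y_{j+1}Ry_j$, each $y_j$ has kind $\kappa_{\ell,j}$, and the label of
  $y_0$ has an initial state. All these worlds satisfy $\Theta$. The
  \emph{label at time $t$} is the label of $y_{\lambda_\ell t}$, which is
  unique by \eqref{l0}. By \eqref{l1}, it precedes the label at time $t+1$.

  There is a thread of level $0$. Indeed, $\Phi$ provides $y_0$ at the end
  of a $k$-path from $w$. Suppose that $e$ divides $i$, and that $y_i$ ends
  a $k$-path from $w$. Then it also ends an $n$-path from $w$. By
  \eqref{f1} the last $e+1$ worlds of this path can serve as
  $y_{i+e},\dots,y_i$, and $y_{i+e}$ again ends a $k$-path from $w$.

  We claim that along every thread of level $\ell$, the state at time $t$
  is that of the run of $\A_\ell$. By \eqref{l4} this proves the lemma. We
  use downward induction on $\ell$. The case $\ell=d$ holds because $\A_d$
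  ignores its input.

  Let $\ell<d$. Write $q_t,a_t$ for the state and input of the thread at
  time $t$, and $o_t$ for the output of $\delta(q_t,a_t)$. Fix $t$. By
  \eqref{l2}, a path from $y_{\lambda_\ell t}$ spelling
  $\sigma^{k-2}\kappa_{\ell+1,0}$ leads to a world $z_0$ whose label has an
  initial state and cargo $o_t$. We extend $z_0$ to a thread of level
  $\ell+1$ such that, for every $j$,
  \begin{quote}
    $(\dagger)$ a path spelling $\sigma^{k-2}\kappa_{\ell+1,mj}$ leads from
    $y_{\lambda_\ell t+j}$ to $z_{mj}$.
  \end{quote}
  Given $(\dagger)$ for $j$, prefix this path with the edge from
  $y_{\lambda_\ell t+j+1}$. The result is a $k$-path, so there is an
  $n$-path with the same ends. By \eqref{f2} with $i=j+1$, it spells
  $\sigma^{k-2}\kappa_{\ell+1}(mj+m\,{\downarrow}\,mj)$. Its last $m+1$
  worlds serve as $z_{mj+m},\dots,z_{mj}$, which gives $(\dagger)$ for
  $j+1$. Each of the worlds $z_i$ is reachable from some $y_j$ in at most
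  $n$ steps, as required.

  Since $\lambda_{\ell+1}=m\lambda_\ell$, it follows from $(\dagger)$ and
  \eqref{l3} that the label of the new thread at time $t'$ agrees with the
  label of the old one at time $t+t'$. Cargo and flag are constant along
  the new thread. By the induction hypothesis, it is waiting before time
  $\tau_{\ell+1}$ and rings at that time. Hence
  $a_{t+\tau_{\ell+1}}=o_t$. For $t=0$ its flag is $1$, so also
  $a_{t'}=\blank$ for all $t'<\tau_{\ell+1}$. Thus the old thread receives
  exactly the inputs of the run of $\A_\ell$, and the claim follows.\qed
\end{proof}

\begin{lemma}\label{lem:intended}
  If the run of $\A_0$ never rings, then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
  A \emph{node of level $\ell\leq d$} is a sequence
  $\nu=(t_0,\dots,t_\ell)$ of integers with
  $0=t_0\leq t_1\leq\dots\leq t_\ell$. It stands for a copy of $\A_\ell$
  started at time $t_\ell$. Let $F$ have a root of kind $\rho$, and a world
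  $(\nu,p)$ of kind $\kappa_{\ell,p}$ for each such node and each integer
  $p\geq\lambda_\ell t_\ell$. Connect these by:
  \begin{itemize}
  \item a \emph{time edge} from $(\nu,p+1)$ to $(\nu,p)$;
  \item a \emph{descent}, which is a $(k-1)$-path, from $(\nu,p)$ to
    $(\nu t,mp)$, whenever $\ell<d$ and $t\geq t_\ell$ and
    $p\geq\lambda_\ell t$;
  \item a $k$-path from the root to $((0),p)$, whenever $e$ divides $p$.
  \end{itemize}
  The inner worlds of all these paths are fresh and have kind $\sigma$.

  Label $(\nu,\lambda_\ell t)$ with the state and input of the run of
  $\A_\ell$ at time $t-t_\ell$. For $\ell>0$, its cargo is the output of the
  run of $\A_{\ell-1}$ at time $t_\ell-t_{\ell-1}$, and its flag is $1$ iff
  $t_\ell=t_{\ell-1}$. For $\ell=0$, use cargo $\blank$ and flag $0$. No
  other variables are true.

  Then \eqref{l0}, \eqref{l1} and \eqref{l4} hold everywhere. The descents
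  from $(\nu,\lambda_\ell t)$ lead to the worlds
  $(\nu t',\lambda_{\ell+1}t)$ with $t_\ell\leq t'\leq t$. The one with
  $t'=t$ witnesses \eqref{l2}. The one indexed by $t'$ rings only if
  $t-t'=\tau_{\ell+1}$, in which case its cargo is the current input of the
  parent. It is waiting with flag $1$ only if $t-t_\ell<\tau_{\ell+1}$, in
  which case that input is $\blank$. So \eqref{l3} holds too.

  Protect the triple $(u,v,n)$ whenever $\Theta$ has a conjunct
  $\Force(\alpha,\pi)$ such that $u$ has kind $\alpha$ and $v$ has kind
  $\pi_n$. We inspect the paths of length at most $n$ from $u$ to $v$ in
  $F$.

  For \eqref{f1}, we have $v=((0),p)$ where $e$ divides $p$, because $e$
  divides $\lambda_0$. A path from the root enters level $0$ at $((0),p')$
  with $p'\geq p$ a multiple of $e$, and then follows time edges. So its
  length is $k$ or $n$. The path of length $n$ exists and spells $\pi$.

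  For \eqref{f2}, let $u=(\nu,p)$ and $v=(\nu',p')$, so that
  $p'\equiv mp-m\pmod{\lambda_{\ell+1}}$. A path from $u$ to $v$ consists of
  $j$ time edges, one descent, and $i$ time edges, where $i+j\leq m$. Then
  $p'=m(p-j)-i$, so $\lambda_{\ell+1}$ divides $mj+i-m$. But
  $|mj+i-m|<m^2\leq\lambda_{\ell+1}$, and hence $mj+i=m$. This leaves
  $(j,i)=(1,0)$, a path of length $k$, and $(j,i)=(0,m)$, a path of length
  $n$ which spells $\pi$. If the first exists, so does the second, since a
  descent from $(\nu,p-1)$ to $\nu'$ implies one from $(\nu,p)$.

  Therefore Lem.~\ref{lem:completion} applies with the primitive pair
  $(k,n)$. In the resulting $S$-frame, \eqref{f1} and \eqref{f2} hold
  everywhere. The other conjuncts of $\Theta$ are unaffected at old worlds
  and trivially true at new ones. So $\Phi$ holds at the root.\qed
\end{proof}

The formula $\Phi$ can be computed in time polynomial in $|x|$ and $2^d$.
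For a machine deciding a problem in \TOW, we may take $d$ elementary in
$|x|$. By Lem.~\ref{lem:threads} and Lem.~\ref{lem:intended}, the formula
$\neg\Phi$ is in $\K_S$ iff $x$ is accepted. We have shown:

\begin{theorem}\label{thm:towerhard}
  If $S$ is not local, then $\K_S$ is \TOW-hard.\qed
\end{theorem}

\section{Application: The complexity of all quasi-dense logics}

It remains to match the last bound. For this we keep the degrees, but
replace components by bounded bisimulation classes, in the manner of Fine's
normal forms~\cite{Fine}. The proof is independent of~\cite{LO,Gasquet1}.

\begin{lemma}\label{lem:towerupper}
  For every $S$, the logic $\K_S$ is in \TOW.
\end{lemma}

\begin{proof}
  Let a $\bbx$-free formula $\varphi$ of depth $d$ be satisfied in a model
  on an $S$-frame. Let $\sim_j$ be $j$-step bisimilarity for the variables
  of $\varphi$. Define a new model whose worlds are the pairs $(j,u)$ with
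  $j\leq d$ and $u$ an old world taken modulo $\sim_j$. The valuation is
  inherited from $u$. Let $(j,u)$ see $(j',v)$ if $j=0$, or if $j'\geq j-1$
  and $u$ has a successor $u'\sim_{j-1}v$. By induction on formulae,
  $(j,u)$ and $u$ agree on the formulae of depth at most $j$ in these
  variables. So $\varphi$ is satisfied in the new model.

  Let $(k,n)\in S$, take a $k$-path $(j_0,u_0),\dots,(j_k,u_k)$, and put
  $j=j_0$. By induction on $i\leq\min(j,k)$, we have $j_i\geq j-i$, and
  there is an old path $u_0=w_0R\cdots Rw_i$ with $w_i\sim_{j-i}u_i$. If
  $j\geq k$, choose an old $n$-path $v_0R\cdots Rv_n$ from $w_0$ to $w_k$.
  If $j<k$, put $v_i=w_i$ for $i\leq j$. In both cases the worlds
  $(j-i,v_i)$ for $i\leq\min(j,n-1)$ form a path.

  If $j\leq n-1$, this path ends in a world of degree $0$. That world sees
  itself and $(j_k,u_k)$, so the path extends to an $n$-path ending in
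  $(j_k,u_k)$. If $j\geq n$, then $(j-n+1,v_{n-1})$ sees $(j_k,u_k)$,
  because $j_k\geq j-n$ and $v_n\sim_{j-n}u_k$. Hence the new frame is an
  $S$-frame. It has at most $\tow(O(|\varphi|))$ worlds, so exhaustive
  search decides satisfiability within \TOW.\qed
\end{proof}

\begin{theorem}[Classification]\label{thm:main}
  The logic $\K_S$ is
  \begin{enumerate}
  \item \PS-complete if $S$ is local and $E$ has one generator;
  \item \EXP-complete if $S$ is local and $E$ has several generators;
  \item \TOW-complete if $S$ is not local.
  \end{enumerate}
  In the first two cases the same holds for $\Kt_S$.
\end{theorem}

\begin{proof}
  The upper bounds are Thm.~\ref{thm:pspace}, Cor.~\ref{cor:exp} and
  Lem.~\ref{lem:towerupper}. Reflexive frames are $S$-frames, so
  $\K\subseteq\K_S\subseteq\mathsf{S4}$, and every logic in this interval is
  \PS-hard~\cite{Ladner}. The other lower bounds are
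  Thm.~\ref{thm:exphard} and Thm.~\ref{thm:towerhard}.\qed
\end{proof}

For $S=\{(1,n)\}$ the set $E$ consists of the multiples of $n-1$, while for
$S=\{(k,n)\}$ with $k\geq2$ we have $E=\{0\}$. Hence:

\begin{corollary}
  For $0<k<n$, the logic $\K+(\wdi^kp\to\wdi^np)$ is \PS-complete if $k=1$,
  and \TOW-complete otherwise.\qed
\end{corollary}

In particular, the decidability asserted in~\cite{LO,Gasquet1} is correct,
but neither an \textsc{ExpSpace} nor a \textsc{NExpTime} bound can hold for
all quasi-dense logics.

\section{Conclusion}

The complexity of a quasi-dense logic is governed by what a search may
delete. If the axioms concern single edges, then all but one edge or
component can be deleted. This gives polynomial space when the restarts
form a chain, and exponential time when they branch. If the axioms
essentially concern longer paths, then a new predecessor inherits the whole
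tree below an old world, and the logic is non-elementary.

Two questions seem natural next steps. For non-local $S$, the lower bound
carries over to $\Kt_S$, but the model of Lem.~\ref{lem:towerupper} does not
respect $\bbx$, and we do not know whether these tense logics are
decidable. Also, our calculus has analytic cuts built in. It would be
interesting to keep the polynomial space bound in a cut-free calculus whose
restarts carry single formulae back, as those of~\cite{GL} do.

\end{document}
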